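\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\eppa}{eppa}
\def\str#1{\mathbf{#1}}
\def\F{\mathbb F}
\def\K{\mathcal K}

\begin{document}

\title[Optimal EPPA-witnesses for two-graphs]{Optimal EPPA-witnesses for two-graphs and EPPA for reducts of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril proved the extension property for partial automorphisms (EPPA) for two-graphs, with witnesses of size $n2^{n-1}$. We show that this size is optimal up to a constant factor, both for two-graphs and for graphs. This determines the order of growth in Hrushovski's theorem and answers a question of Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y. The proof uses the classification of finite simple groups.

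We also extend the theorem on two-graphs to all arities. For every $k\geq2$, exactly three reducts of the random $k$-uniform hypergraph have EPPA, and all three have coherent EPPA. For two-graphs, this lowers the size of coherent witnesses from doubly exponential to $2^{2n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{two-graph} is a $3$-uniform hypergraph in which any four vertices span an even number of hyperedges. A finite structure $\str B$ is an \emph{EPPA-witness} for its substructure $\str A$ if each isomorphism between substructures of $\str A$ (each \emph{partial automorphism}) is a restriction of an automorphism of $\str B$. A class has \emph{EPPA} if it contains an EPPA-witness for each of its members. Hrushovski~\cite{Hru} proved that graphs have EPPA. Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN} proved it for two-graphs, and their construction gives witnesses with $n2^{n-1}$ vertices for $n$-vertex structures in both classes.

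Let $\eppa_{\mathcal G}(n)$ be the least number such that every $n$-vertex graph has an EPPA-witness with at most that many vertices. Define $\eppa_{\mathcal T}(n)$ likewise for two-graphs. We prove:

\begin{theorem}\label{thm:size}
For all sufficiently large $n$, both $\eppa_{\mathcal T}(n)$ and $\eppa_{\mathcal G}(n)$ lie between $2^{-16}\,n2^n$ and $n2^{n-1}$.
\end{theorem}

The problem of estimating $\eppa_{\mathcal G}(n)$ goes back to Hrushovski, who gave the lower bound $2^{n/2}$. Herwig and Lascar~\cite{HL} proved the upper bound $(3en/4)^n$, which was superseded by~\cite{EHKN}. The best previous lower bound, $\Omega(2^n/\sqrt n)$, is due to Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y~\cite{BCHK}, who asked where in the remaining gap of $n^{3/2}$ the truth lies. Theorem~\ref{thm:size} answers their question.

\medskip

Two-graphs correspond to graphs up to switching, and switching makes sense in any arity. Fix $k\geq 2$. A \emph{$k$-graph} on a set $X$ is a function $\binom Xk\to\F_2$, the indicator of its edges. For $R\subseteq X$, let $w_R$ be the $k$-graph whose edges are the $k$-sets containing $R$. For $J\subseteq\{0,\dots,k-1\}$, let $W_J(X)$ be the span of all $w_R$ with $|R|\in J$. A \emph{$J$-isomorphism} between finite $k$-graphs $(X,h)$ and $(X',h')$ is a bijection $\varphi\colon X\to X'$ with
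\[
h'\circ\varphi+h\in W_J(X).
\]
For $J=\{k-1\}$ we speak of \emph{switching isomorphisms}.

Let $\K_{k,J}$ be the class of finite sets $X$ equipped with a coset of $W_J(X)$ in the space of $k$-graphs. Thus $\K_{2,\{1\}}$ is the class of two-graphs. More generally, $\K_{k,\{k-1\}}$ is equivalent to the class of \emph{kay-graphs}, the $(k+1)$-graphs in which any $k+2$ vertices span an even number of edges.

\begin{theorem}\label{thm:switch}
Every $k$-graph $\str A$ on $n\geq1$ vertices is an induced subgraph of a $k$-graph $\str B$ on $2^{n-1+\binom n{k-1}}$ vertices with the following property. Switching isomorphisms between induced subgraphs of $\str A$ extend coherently to switching automorphisms of $\str B$, in such a way that isomorphisms extend to automorphisms.
\end{theorem}

Thomas~\cite{Tho} classified the reducts of the random $k$-graph. Apart from the pure set, each is given by a set $J\subseteq\{0,\dots,k-1\}$. Its automorphism group is the closed group generated by the automorphisms of the random $k$-graph and the permutations which change it by a single $w_R$ with $|R|\in J$. By homogeneity, a finite partial map extends to an element of this group exactly when it is a $J$-isomorphism, so the age of the reduct is $\K_{k,J}$. The survey~\cite{HK} lists EPPA for these classes as open when $k\geq3$.

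\begin{theorem}\label{thm:reducts}
The class $\K_{k,J}$ has EPPA if and only if either $J=\emptyset$, or $k-1\in J$ and $k-i$ is odd for all $i\in J$. Consequently, the only reducts of the random $k$-graph whose ages have EPPA are the random $k$-graph, the generic kay-graph and the pure set. All three ages have coherent EPPA.
\end{theorem}

The closest earlier work on these two theorems is by Brenner, Hubi\v cka and Kone\v cn\'y~\cite{BHK}. They proved Theorem~\ref{thm:reducts} for $k=2$. Their coherent witnesses for two-graphs have $N2^{N-1}$ vertices, where $N=\operatorname{lcm}(1,\dots,n)$. Their concluding section also discusses hypergraph reducts, and its result on equivalence relations with boundedly many classes contains the case $J=\{0\}$. We claim no priority for individual cases of Theorem~\ref{thm:reducts} treated there. The proofs below do not rely on~\cite{BHK}, but they share ideas with it, as we indicate in each section.

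\section{Notation and preliminaries}

Structures are denoted by bold letters and their vertex sets by the corresponding italic letters. Substructures are induced. Restriction to $Y\subseteq X$ maps $W_J(X)$ onto $W_J(Y)$. Hence $\K_{k,J}$ has EPPA if and only if every finite $k$-graph $\str A$ lies in a finite $k$-graph $\str B$ such that all $J$-isomorphisms between subgraphs of $\str A$ extend to $J$-automorphisms of $\str B$.

\subsection{Coherent EPPA}
A choice of extensions $\varphi\mapsto\theta_\varphi$ is \emph{coherent} if $\theta_{\psi\varphi}=\theta_\psi\theta_\varphi$ whenever the range of $\varphi$ is the domain of $\psi$. A class has \emph{coherent EPPA}~\cite{SS} if witnesses admitting such a choice always exist.

\subsection{Groups}
This subsection is needed only for Theorem~\ref{thm:size}. All groups are finite. We write $G_{(X)}$ for the pointwise stabiliser of $X$, and $G^X$ for the group induced on an invariant set $X$. A \emph{section} is a quotient of a subgroup. A simple section of $G$ is, for any $N\trianglelefteq G$, a section of $N$ or of $G/N$. We use the following known results, in which $r$ and, in (G3), $d$ are assumed sufficiently large.

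\begin{enumerate}
\item[(G1)] If $\Alt(r)$ is a section of $\GL_d(q)$, then $d\geq r-2$. (See \cite{FT} and \cite[Proposition~5.3.7]{KL}.)

\item[(G2)] Simple groups have solvable outer automorphism groups. A simple group with a section $\Alt(r)$ is either $\Alt(N)$ with $N\geq r$, or classical. In the classical case, if the natural module is $\F_Q^d$, then $d\geq r-2$ and every proper subgroup has index at least $Q^{d-3}$. (This follows from the classification, (G1) and \cite[Table~5.2.A]{KL}.)

\item[(G3)] Let $T$ be $\SL_d(2)$, $\Sp_d(2)$ or $\Omega^\pm_d(2)$. By a \emph{point} we mean a non-zero vector of the natural module, or a hyperplane if $T=\SL_d(2)$, or a quadratic form polarising to the invariant form if $T=\Sp_d(2)$. Every proper subgroup of $T$ of index less than $2^{3d/2}$ fixes exactly one point. (Maximal subgroups of such index are point stabilisers by \cite{Kan,Lie}. By Witt's theorem, the stabiliser of two points has index at least $2^{2d-O(1)}$.)

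\item[(G4)] If $P\leq\Alt(r)$ has index less than $\frac12\binom r{\lfloor r/2\rfloor}$, then there is a unique $P$-invariant set $\sigma\subseteq[r]$ with $|\sigma|<r/2$ and $\Alt([r]\setminus\sigma)\leq P$. (See \cite[Theorem~5.2A]{DM}.)

\item[(G5)] If a permutation group has all orbits of size less than $2^{r-2}$, then for every epimorphism from it onto $\Alt(r)$ there is a point whose stabiliser is not mapped onto $\Alt(r)$. (This is part of Babai's Unaffected Stabilizer Theorem~\cite{Bab}.)
\end{enumerate}

\begin{lemma}\label{lem:linear}
Let $m>t$ be sufficiently large and let $G\leq\GL_d(2)$.
\begin{enumerate}
\item[(a)] If $G$ is irreducible, has a section $\Alt(m)$, and $d<2m-4$, then $G$ is almost simple.
\item[(b)] If $G$ has a quotient $\Alt(m)\times\Alt(t)$, then $d\geq m+t-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E$ be a minimal normal subgroup of $G$. By Clifford's theorem, $G\leq\GL_{d/s}(2)\wr\Sym(s)$, where $s$ is the number of homogeneous components of $E$. If $s>1$, then (G1) forces $s\geq m$. Then $d/s=1$ and $E=1$, which is absurd.

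So the module is a sum of $c$ copies of one irreducible $E$-module, which has dimension $a$ over its endomorphism field $\F_{2^e}$, and $d=eac$. A normal subgroup of $G$ with cyclic quotient lies in $\GL_a(2^e)\circ\GL_c(2^e)$. By (G1) we have $\max(a,c)\geq m-2$, whence $e=\min(a,c)=1$. As $E\neq1$, it is $c$ which equals $1$, and $E$ is absolutely irreducible.

Therefore $E=T^l$ with $T$ non-abelian simple, $G\leq\Aut(T)\wr\Sym(l)$, and $d=d_0^l$, where $d_0$ is the degree of a faithful representation of $T$. If $l\geq2$, then $\Alt(m)$ is a section of neither $\Aut(T)$ nor $\Sym(l)$. So $l=1$.

(b) We may assume $d<2m-4$. Let $G_1,\dots,G_s$ be the kernels of the actions of $G$ on the composition factors of $\F_2^d$. Their intersection is a $2$-group. An epimorphism from $G$ to a non-abelian simple group must kill some $G_i$, since otherwise it would be surjective on $[G_1,\dots,G_s]\leq\bigcap G_i$. By (a) and (G2), the epimorphisms to $\Alt(m)$ and $\Alt(t)$ cannot kill the same $G_i$. So (G1), applied to two different composition factors, gives $d\geq(m-2)+(t-2)$.
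\end{proof}

\section{Coherent EPPA for switchings of hypergraphs}\label{sec:positive}

We use a multilinear version of the valuation functions of~\cite{HO,EHKN}. As in~\cite{BHK}, coherence comes from retracting an index set onto the domain of a partial map. Using an affine space as the index set is what keeps the witness small.

All spaces are over $\F_2$. For a linear form $f$ and an alternating $(k-1)$-form $s$, recall that
\[
(f\wedge s)(e_1,\dots,e_k)=\sum_i f(e_i)\,s(e_1,\dots,\widehat{e_i},\dots,e_k).
\]
Let $E$ be an $n$-dimensional space with a non-zero linear form $\varepsilon$ and an alternating $k$-form $\omega$. Define a $k$-graph $\str B(E,\varepsilon,\omega)$ as follows:
\begin{enumerate}
\item The vertices are the pairs $(e,\chi)$, where $\varepsilon(e)=1$ and $\chi$ is an alternating $(k-1)$-form on $E$. There are $2^{n-1+\binom n{k-1}}$ of them.
\item The value on distinct vertices $(e_1,\chi_1),\dots,(e_k,\chi_k)$ is
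\[
\omega(e_1,\dots,e_k)+\sum_i\chi_i(e_1,\dots,\widehat{e_i},\dots,e_k).
\]
\end{enumerate}
A linear isomorphism $g\colon E\to E'$ with $\varepsilon'\circ g=\varepsilon$ induces the bijection $\hat g(e,\chi)=(ge,\chi\circ g^{-1})$. The assignment $g\mapsto\hat g$ respects composition.

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{enumerate}
\item[(a)] If $g^*\omega'+\omega=\varepsilon\wedge s$ for some $s$, then $\hat g\colon\str B(E,\varepsilon,\omega)\to\str B(E',\varepsilon',\omega')$ is a switching isomorphism. If $g^*\omega'=\omega$, it is an isomorphism.
\item[(b)] If $k$-forms $\omega$ and $\omega'$ on $E$ agree on a subspace $E_0$, then some isomorphism $\str B(E,\varepsilon,\omega)\to\str B(E,\varepsilon,\omega')$ fixes every vertex $(e,0)$ with $e\in E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\hat g$ changes the value on a $k$-set by $(g^*\omega'+\omega)(e_1,\dots,e_k)$. As $\varepsilon(e_i)=1$, this equals $\sum_i s(e_1,\dots,\widehat{e_i},\dots,e_k)$. So the change is the sum of $w_R$ over those $(k-1)$-sets $R$ of vertices on whose first coordinates $s$ takes the value $1$.

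(b) Expand $\omega+\omega'$ in the basis dual to a basis of $E$ that extends one of $E_0$. Each monomial has a factor vanishing on $E_0$, so $\omega+\omega'=\sum_j f_j\wedge s_j$ with $f_j|_{E_0}=0$. The map $(e,\chi)\mapsto(e,\chi+\sum_jf_j(e)s_j)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Let $\str A=(A,h)$. For non-empty $C\subseteq A$ put $E_C=\F_2^C\oplus\F_2^{n-|C|}$, and denote the basis of the first summand by $(e_x)_{x\in C}$. Let $\varepsilon_C$ be the sum of the coordinates in the first summand. Let $\omega_C$ be the alternating form which depends only on the first summand and satisfies $\omega_C(e_{x_1},\dots,e_{x_k})=h(\{x_1,\dots,x_k\})$ for distinct $x_i\in C$. Put $\str B_C=\str B(E_C,\varepsilon_C,\omega_C)$ and $\str B=\str B_A$. Identifying $x$ with $(e_x,0)$ embeds the subgraph of $\str A$ on $C$ in $\str B_C$.

Fix $x_0\in C$. Let $g\colon E_C\to E_A$ fix each $e_x$, $x\in C$, and send the remaining basis vectors bijectively to the vectors $e_y+e_{x_0}$, $y\in A\setminus C$. Then $\varepsilon_A\circ g=\varepsilon_C$, and $g^*\omega_A$ agrees with $\omega_C$ on $\F_2^C$. By Lemma~\ref{lem:forms} there is an isomorphism $\iota_C\colon\str B_C\to\str B$ which is the identity on $C$. Choose one for each $C$.

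Let $\varphi\colon C\to D$ be a switching isomorphism, say $h\circ\varphi+h=\sum_R s(R)w_R$ on $C$, where $s$ is a $(k-1)$-graph on $C$. Let $g_\varphi\colon E_C\to E_D$ act as $\varphi$ on the first summand and as the identity on the second. Turn $s$ into a form on $E_C$ in the same way as $h$. Evaluating on basis vectors gives $g_\varphi^*\omega_D+\omega_C=\varepsilon_C\wedge s$. So
\[
\theta_\varphi=\iota_D\,\hat g_\varphi\,\iota_C^{-1}
\]
is a switching automorphism of $\str B$ extending $\varphi$, and it is an automorphism if $\varphi$ is an isomorphism. Since $g_{\psi\varphi}=g_\psi g_\varphi$, we have $\theta_{\psi\varphi}=\theta_\psi\theta_\varphi$. The empty map is extended by the identity.
\end{proof}

\section{Reducts without EPPA}\label{sec:negative}

The six-vertex obstruction of~\cite{BHK} consists of two partial automorphisms with different fixed points which any witness would have to make conjugate. We show that such a pair exists in general. The two interlaced matchings below are borrowed from the theory of two-row Specht modules.

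\begin{prop}\label{prop:negative}
If $J\neq\emptyset$ and $k-1\notin J$, then $\K_{k,J}$ does not have EPPA.
\end{prop}

\begin{proof}
Put $i=\max J\leq k-2$. Let $Z$ be the disjoint union of $\{u_0,\dots,u_{2i}\}$ and a set $Z_1$ of size $k-i-2$. For a $k$-graph $f$ on a set $B\supseteq Z$ and for $y\in B\setminus Z$, put
\[
c_f(y)=\sum_S f\bigl(S\cup Z_1\cup\{u_{2i},y\}\bigr),
\]
where $S$ runs over the transversals of the $i$ pairs $\{u_0,u_1\},\dots,\{u_{2i-2},u_{2i-1}\}$. Let $|R|\leq i$. If $R$ misses one of these pairs, then the terms of $c_{w_R}(y)$ cancel in twos. Otherwise $R$ is a transversal and $c_{w_R}(y)=1$. Therefore
\begin{equation}\label{eq:constant}
c_f\text{ is constant for every }f\in W_J(B).
\end{equation}

Let $w$ be the sum of $w_R$ over all transversals $R$ of the shifted pairs $\{u_1,u_2\},\dots,\{u_{2i-1},u_{2i}\}$. The only common transversal of the two systems of pairs is $\{u_1,u_3,\dots,u_{2i-1}\}$, so $c_w=1$. An edge of $w$ contains exactly one vertex from each shifted pair, so it has at most $i+1+|Z_1|=k-1$ vertices in $Z$. Thus $w$ vanishes on $Z$.

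\medskip

We now build $\str A$. Let $q>k$ be a power of $2$, and let $C$ be a set of $2q$ new vertices. Let $g$ fix $Z$ pointwise and act on $C$ with two cycles of length $q$. Regard $w$ as a $g$-invariant $k$-graph on $Z\cup C$. Each $k$-set meeting $C$ has a $g$-orbit of even length, and $w$ vanishes on the other $k$-sets. So there is a $k$-graph $h$ on $Z\cup C$ with $h\circ g=h+w$. In particular, $g$ is a $J$-automorphism of $h$.

Put $x=u_0$ and $Z^-=Z\setminus\{x\}$. Choose a $(k-1)$-subset $S_0$ of the first cycle, and let $e$ be the $k$-graph with edges $\{x\}\cup g^rS_0$, $r\in\mathbb Z$. Obtain $\str A$ by adding a vertex $x'$ so that, after renaming $x'$ to $x$, the subgraph on $Z^-\cup C\cup\{x'\}$ is $h+e$. No edge contains both $x$ and $x'$. Since $(h+e)\circ g=(h+e)+w$, the map $g'$ obtained from $g$ by replacing $x$ with $x'$ is a partial $J$-automorphism too.

\medskip

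Suppose that $(B,H)$ is a witness for $\str A$, and let $\gamma$ extend $g$. Then $f=H\circ\gamma+H$ lies in $W_J(B)$ and restricts to $w$ on $Z\cup C$. By~\eqref{eq:constant},
\[
c_H(\gamma y)+c_H(y)=c_f(y)=1\qquad\text{for all }y\in B\setminus Z.
\]
So all cycles of $\gamma$ outside $Z$ have even length, and $|B\setminus Z^-|$ is odd. Replace $\gamma$ by an odd power whose order is a power of $2$. Its only fixed point in $B\setminus Z^-$ is still $x$. In the same way, $g'$ yields a $2$-element $\gamma'$ whose only fixed point in $B\setminus Z^-$ is $x'$.

Both lie in the group $G$ of those $J$-automorphisms which fix $Z^-$ pointwise and agree on $C$ with a power of $g$. By Sylow's theorem, $\gamma$ and $\tau^{-1}\gamma'\tau$ generate a $2$-group for some $\tau\in G$. This group fixes a point of the odd set $B\setminus Z^-$, so $\tau x=x'$. Multiplying $\tau$ by a power of $\gamma$, we may assume that it fixes $C$ pointwise. Then $H\circ\tau+H$ restricts to $e$ on $C\cup\{x\}$, so $e\in W_J(C\cup\{x\})$.

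Finally, match the $k$ vertices of $S_0\cup\{x\}$ with $k$ vertices of the second cycle. Exactly one transversal of this matching is an edge of $e$. But every $w_R$ with $|R|<k$ has an even number of edges among the transversals, since $R$ misses a pair. This is a contradiction.
\end{proof}

The remaining cases are reduced to this one by naming a vertex, as was done for two-graphs in~\cite{BHK}.

\begin{prop}\label{prop:root}
Let $k-1\in J$ and put $J'=\{i\in J: k-i\text{ is even}\}$. If $\K_{k,J}$ has EPPA, then so does $\K_{k,J'}$.
\end{prop}

\begin{proof}
For a $k$-graph $f$ on $X$, let $f^+$ be obtained by adding an isolated vertex $\infty$. For a $k$-graph $f$ on $X\cup\{\infty\}$, let $f^-$ be the $k$-graph on $X$ whose value on $S$ is the sum of $f$ over the $k$-subsets of $S\cup\{\infty\}$. Then $(f^+)^-=f$.

If $R\subseteq X$ and $|R|\in J'$, then $(w_R)^+=w_R+\sum w_{R'}$, where the sum is over the $(k-1)$-sets $R'$ with $R\subseteq R'\subseteq X$. Hence $W_{J'}(X)^+\subseteq W_J(X\cup\{\infty\})$.

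Conversely, let $R\subseteq X\cup\{\infty\}$ and $|R|=i\in J$. Then $(w_R)^-=(k+1-i)\,w_{R\setminus\{\infty\}}$, which is zero unless $i\in J'$. If $i\in J'$ and $\infty\in R$, then $w_{R\setminus\{\infty\}}$ is the sum of $w_{R'}$ over the $i$-sets $R'$ with $R\setminus\{\infty\}\subseteq R'\subseteq X$, because $k+1-i$ is odd. Hence $W_J(X\cup\{\infty\})^-\subseteq W_{J'}(X)$.

Given $(A,h)$, let $(B\cup\{\infty\},H)$ be a witness for $(A\cup\{\infty\},h^+)$ with respect to $J$. By the first inclusion, each partial $J'$-automorphism of $(A,h)$ extends to a $J$-automorphism of $H$ fixing $\infty$. By the second, this is a $J'$-automorphism of $(B,H^-)$, which contains $(A,h)$.
\end{proof}

\section{A graph with no small EPPA-witness}\label{sec:lower}

Throughout this section $n$ is sufficiently large, $t=\lceil\log_2n\rceil$ and $m=n-t-7$. The $n$-vertex graph $\str A$ consists of the following disjoint parts and has no further edges:
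\begin{enumerate}
\item an independent set $I=I_0\,\dot\cup\,I_1$ of size $m$, with $|I_1|=\lfloor(m-1)/2\rfloor$;
\item a vertex $v$ joined to $I_1$ and a vertex $z$ joined to $I$;
\item a clique $K$ of size $t$;
\item a path $p_1p_2p_3$ and two isolated vertices $o$ and $o'$.
\end{enumerate}

\begin{prop}\label{prop:lower}
Every EPPA-witness for $\str A$ has at least $2^{-14}n2^n$ vertices.
\end{prop}

The set $I$ and the vertex $v$ form the example of~\cite{BCHK}. They force a single chief factor of the group to account for all but a polynomial factor of the size of the witness. This chief factor turns out to contribute $\Omega(2^n)$. The extra factor $n$ comes either from its orbits, which separate the vertices of $\str A$, or from the clique, which enlarges the dimension of a symplectic space by $t-O(1)$.

\subsection{The setting}
Let $\str B$ be a smallest EPPA-witness for $\str A$. We may assume that $|B|\leq n2^n\leq m^32^m$. Let $\Gamma$ be minimal among the subgroups of $\Aut(\str B)$ which contain an extension of every partial automorphism of $\str A$. The $\Gamma$-orbit containing $A$ is a witness, so $\Gamma$ is transitive on $B$. Put
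\[
b=\binom m{|I_1|}\geq 2^m/m^2.
\]
If a subgroup of $\Gamma$ stabilises $I$ and induces at least $\Alt(I)$ on it, then every $|I_1|$-subset of $I$ is the neighbourhood in $I$ of some vertex in the orbit of $v$. In particular, this orbit has at least $b$ vertices. Call a $\Gamma$-invariant partition of $B$ \emph{fine} if its classes have size at most $m^5$.

\begin{lemma}\label{lem:order}
The group induced by $\Gamma$ on the classes of a fine partition has order at least $2^{m^2/20}$.
\end{lemma}

\begin{proof}
Enumerate $I_0$ as $x_1,x_2,\dots$ and put $X_j=\{x_1,\dots,x_j\}$. Let $0\leq j<m/4$. All permutations of $I\setminus X_j$ extend to elements of $\Gamma_{(X_j)}$, so the $\Gamma_{(X_j)}$-orbit of $v$ has at least $\binom{m-j}{|I_1|}\geq2^{m/4}$ vertices. This orbit contains $x_{j+1}$ and meets at least $2^{m/5}$ classes. Hence the image of $\Gamma_{(X_{j+1})}$ has index at least $2^{m/5}$ in the image of $\Gamma_{(X_j)}$. Multiply these indices.
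\end{proof}

\begin{lemma}\label{lem:sunflower}
Let $\Gamma$ act transitively on a set $\Sigma$, and let $\sigma$ be an equivariant map from $B$ to subsets of $\Sigma$ of size at most $m-2$. Then either $\sigma(x)=\Sigma$ for all $x\in B$, or the sets $\sigma(x)$, $x\in A$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that an element of $\Sigma$ lies in $\sigma(x)$ for exactly $e\geq1$ vertices $x\in I$. All permutations of $I$ extend, so $|\sigma(x)|\geq\binom{m-1}{e-1}$, and hence $e\in\{1,m\}$. Thus $\sigma(x)\cap\sigma(y)=\sigma(x)\cap\sigma(y')$ for distinct $x,y,y'\in I$, and therefore for every independent triple of $\str A$. Using triples through $o$, we get that $\sigma(x)\cap\sigma(y)$ equals $Z:=\sigma(o)\cap\sigma(o')$ for every non-edge $xy$ of $\str A$.

Every partial automorphism of $\str A$ extends to one whose domain contains a non-edge, and hence to an element of $\Gamma$ stabilising $Z$. By minimality, $\Gamma$ stabilises $Z$. So $Z=\Sigma$, which is the first alternative, or $Z=\emptyset$.

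If $Z=\emptyset$, then the sets $\sigma(x)$, $x\in I$, are disjoint. By symmetry $\sigma(z)$ meets all of them or none, and it is too small to meet all. As all edges of $\str A$ lie in one $\Gamma$-orbit, the second alternative holds.
\end{proof}

\subsection{The large chief factor}
Let $S\leq\Gamma$ be the stabiliser of the sets $I$ and $K$. It induces $\Sym(I)\times\Sym(K)$, and $S_v$ induces the maximal subgroup
\[
Y=\Sym(I_0)\times\Sym(I_1)\times\Sym(K),
\]
whose index is $b$. For each $N\trianglelefteq\Gamma$, the stabiliser in $S$ of the orbit $Nv$ therefore induces either $Y$ or $\Sym(I)\times\Sym(K)$. The former happens for $N=1$ and the latter for $N=\Gamma$. So $\Gamma$ has a chief factor $M/L$ such that the former happens for $L$ and the latter for $M$.

Write $\bar x=Lx$, put $\Delta=\{\bar x:x\in Mv\}$, and let $U$ be the stabiliser of $Mv$ in $S$. The $U$-orbit of $\bar v$ shows that $|\Delta|\geq b$. Hence the $L$-orbits form a fine partition.

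\begin{lemma}\label{lem:kernel}
The epimorphism $U\to\Sym(I)\times\Sym(K)$ factors through $U^\Delta$.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of the action on $\Delta$ of the stabiliser of $Mv$ in $\Gamma$. It is normalised by $U$ and by $\Gamma_v$. The elements of $R$ which stabilise $I$ thus induce a normal subgroup of $\Sym(I)$. They keep $v$ inside $\bar v$, and $|\bar v|<b$, so this normal subgroup is trivial.

Suppose that an element of $R\cap U$ moves a vertex of $K$. It fixes $I$ pointwise and sends one end of an edge of $K$ to the other. Conjugating by elements of $\Gamma_{(I\cup\{v\})}$, we find elements of $R_{(I)}$ sending $p_1$ to $p_2$ and $p_2$ to $p_3$. So some element of $R_{(I)}$ sends $p_1$ to $p_3$.

Every permutation of $I_0\cup\{p_1,p_3\}$ extends to an element of $\Gamma$ fixing $I_1\cup\{v\}$ pointwise. Conjugating again, we obtain for any distinct $x,y\in I_0\cup\{p_1,p_3\}$ an element $r_{x,y}\in R$ which sends $x$ to $y$ and fixes $(I\cup\{p_1,p_3\})\setminus\{x,y\}$ pointwise. For distinct $x,y\in I_0$, the product $r_{p_1,y}\,r_{y,x}\,r_{x,p_1}$ induces the transposition $(x\,y)$ on $I$. This contradicts the first paragraph.
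\end{proof}

\begin{lemma}\label{lem:types}
Either $M^\Delta$ is an elementary abelian $2$-group, or it is one of the groups $\SL_d(2)$, $\Sp_d(2)$, $\Omega^\pm_d(2)$ with $d\geq m-2$. In both cases $|\Delta|\geq2^{m+t-7}$.
\end{lemma}

\begin{proof}
If $M/L$ is abelian, then $\Delta$ is an affine space $\F_p^d$ on which $U$ acts affinely. By Lemma~\ref{lem:kernel}, the linear part of $U^\Delta$ maps onto $\Sym(I)\times\Sym(K)$. By (G1) we have $d\geq m-2$, which forces $p=2$. Lemma~\ref{lem:linear}(b) then gives $d\geq m+t-4$.

Now let $M/L=T_1\times\dots\times T_u$, with all $T_j$ isomorphic to a non-abelian simple group $T$. Let $H_x=M_xL/L$ be the stabiliser of $\bar x$ in $M/L$. Its index is $|\Delta|<m!/2$. Put $\lambda(x)=\{j:T_j\not\leq H_x\}$ and $\ell=|\lambda(x)|$, so that $M^\Delta\cong T^\ell$.

Let $\mu\geq5$ be the least index of a proper subgroup of $T$. Select factors of $M^\Delta$ one at a time, each enlarging the orbit of $\bar v$ under the product of those selected before, until that product is transitive. Each step multiplies the size of the orbit by at least $\mu$. The unselected factors centralise a transitive group, so their product is semiregular. If $\ell'$ factors were selected, then
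\begin{equation}\label{eq:factors}
\mu^{\ell'}\leq|\Delta|\qquad\text{and}\qquad|T|^{\ell-\ell'}\leq|\Delta|.
\end{equation}
In particular $\ell\leq\log_5|\Delta|+\log_{60}|\Delta|\leq m-2$.

Let $C$ be the centraliser of $M^\Delta$ in $\Sym(\Delta)$. It is semiregular, so $|C|<m!/2$. The group $U^\Delta/(U^\Delta\cap C)$ embeds in $\Aut(T)\wr\Sym(\ell)$. By Lemma~\ref{lem:kernel} and (G2), $\Alt(m)$ is a section of $T$. Hence $|T|>|\Delta|$ and $\ell'=\ell$. Moreover, $T$ is classical or alternating.

\medskip
\noindent\emph{The classical case.}
By (G2) and~\eqref{eq:factors}, we have $\ell=1$ and the natural module is $\F_2^d$ with $d\geq m-2$. The group $C$ is intransitive, since otherwise $T$ would be semiregular. As $T$ permutes the $C$-orbits transitively, there are at least $2^{d-3}$ of them, and so $|C|\leq32m^3<t!/2$.

The image of $U^\Delta\cap C$ in $\Sym(I)\times\Sym(K)$ is a normal subgroup of order less than $t!/2$, so it is trivial. Thus a subgroup of $\Aut(T)$ maps onto $\Sym(I)\times\Sym(K)$, and by (G2) a subgroup of $T$ maps onto $\Alt(m)\times\Alt(t)$. Lemma~\ref{lem:linear}(b) gives $d\geq m+t-4$. Therefore $|\Delta|\geq2^{d-3}\geq2^{m+t-7}$.

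\medskip
\noindent\emph{The alternating case.}
It remains to exclude $T=\Alt(N)$, $N\geq m$. Fix $X\subseteq I$ with $|X|=|I_1|$. We make two observations.

\begin{enumerate}
\item[(i)] \emph{The classes $\overline{gv}$, $g\in U$, do not all lie in one $M_{(X)}$-orbit.} Every subset of $X$ is the neighbourhood in $X$ of some $gv$. If the classes were in one orbit, all these neighbourhoods would occur inside $\bar v$, which has at most $m^5$ vertices.

\item[(ii)] \emph{Let $D\subseteq[N]$ with $|D|\geq m/2$. If the subgroup $\Alt(D)$ of $T_j$ lies in $H_x$ for all $x\in X$, then it lies in $M_{(X)}L/L$.} Indeed, its preimage $G\leq M$ acts on $\Phi=\bigcup_{x\in X}\bar x$ with orbits of size at most $m^5$. The kernel of this action lies in $M_{(X)}$, and its image in $\Alt(D)$ is normal. If that image were trivial, then $\Alt(D)$ would be a quotient of $G^\Phi$. Since $L$ is transitive on each $\bar x$, every point stabiliser would map onto $\Alt(D)$, contrary to (G5).
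\end{enumerate}

Apply Lemma~\ref{lem:sunflower} to $\lambda$. If the sets $\lambda(x)$, $x\in A$, were disjoint, then by (ii) the group $M_{(X)}L/L$ would contain $T_j$ for all $j\in\lambda(v)$. It would then be transitive on $\Delta$, contrary to (i). Hence $\lambda(x)=[u]$ for all $x$.

So $H_x\cap T_j$ is a proper subgroup of $T_j$, and it is non-trivial because its index is at most $|\Delta|$. Its normaliser $P_j(x)$ in $T_j$ is therefore proper. The normaliser of $H_x$ in $M/L$ lies in $\prod_jP_j(x)$, and in particular
\begin{equation}\label{eq:index}
\prod_j|T_j:P_j(x)|\leq|\Delta|\leq m^32^m.
\end{equation}

Suppose first that some $P_j(v)$ has index at least $\frac12\binom N{\lfloor N/2\rfloor}\geq2^N/N^2$. The other indices are at least $N$, so~\eqref{eq:index} gives $N\leq2m$ and $u\leq6$. The group $H_v$ has at least $2^m/m^2$ conjugates, so the partition of $B$ by the value of $H_x$ is fine. But $\Gamma$ acts on it through $\Aut(M/L)$, whose order is $2^{O(m\log m)}$. This contradicts Lemma~\ref{lem:order}.

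Otherwise (G4) assigns to each $P_j(x)$ a non-empty set $\sigma_j(x)\subseteq[N]$ with $|\sigma_j(x)|<N/2$. The subgroup $H_x\cap\Alt([N]\setminus\sigma_j(x))$ of $T_j$ is normal in $\Alt([N]\setminus\sigma_j(x))$ and has index at most $|\Delta|$ in it. So
\begin{equation}\label{eq:support}
\Alt([N]\setminus\sigma_j(x))\leq H_x\cap T_j.
\end{equation}
Combine the sets $\sigma_j(x)$ into $\sigma(x)\subseteq[N]\times[u]$. The group $\Gamma$ acts transitively on $[N]\times[u]$ through $\Aut(M/L)=\Sym(N)\wr\Sym(u)$. The map $\sigma$ is equivariant, and $\sigma(x)$ depends only on $H_x$. As $\binom Ns\geq3^s$ for $s\leq N/2$, inequality~\eqref{eq:index} gives $|\sigma(x)|\leq\log_3|\Delta|\leq m-2$. By Lemma~\ref{lem:sunflower}, the sets $\sigma(x)$, $x\in A$, are pairwise disjoint.

Put $D_j=[N]\setminus\bigcup_{x\in X}\sigma_j(x)$. This set contains $\sigma_j(v)$ and the non-empty sets $\sigma_j(x)$ for $x\in I\setminus X$, so $|D_j|\geq|\sigma_j(v)|+m/2$. By (ii) and~\eqref{eq:support}, we have $\prod_j\Alt(D_j)\leq M_{(X)}L/L$.

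Let $g\in U$ and write $\overline{gv}=h\bar v$ with $h\in M/L$. Since $g$ stabilises $I$, the set $h\sigma(v)=\sigma(gv)$ is disjoint from $\sigma(x)$ for all $x\in I$. So some $h'\in\prod_j\Alt(D_j)$ agrees with $h$ on $\sigma(v)$. By~\eqref{eq:support} we have $h'^{-1}h\in H_v$, and thus $\overline{gv}=h'\bar v$. This contradicts (i).
\end{proof}

\subsection{The extra factor}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
If $M$ is intransitive on $B$, then Lemma~\ref{lem:sunflower} applied to $x\mapsto\{Mx\}$ shows that the vertices of $\str A$ lie in different $M$-orbits. By Lemma~\ref{lem:types},
\[
|B|\geq n|\Delta|\geq n2^{m+t-7}=2^{-14}n2^n.
\]
So assume that $M$ is transitive. The chief factor $M/L$ then acts faithfully on $\Delta$. By Lemma~\ref{lem:sunflower}, the classes $\bar x$, $x\in A$, are distinct.

\medskip
\noindent\emph{Step 1: A classical group.}
We find a group $\Gamma^*\in\{\Gamma,\Gamma_o\}$, a group $T$ as in (G3) with $d\geq m-2$, and a homomorphism $\Gamma^*\to\Aut(T)$ whose image contains $T$. We also find an equivariant map $x\mapsto H_x$ from the $\Gamma^*$-orbit $B^*$ containing $A\setminus\{o\}$ to proper subgroups of $T$ of index at most $|B|$.

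If $M/L$ is classical, take $\Gamma^*=\Gamma$, $T=M/L$ and $H_x=M_xL/L$.

Otherwise identify $\Delta$ with the $\F_2$-space $V=M/L$ so that $\bar o=0$, and take $\Gamma^*=\Gamma_o$. As $\Gamma=M\Gamma_o$, the group $G=\Gamma_o^V$ is irreducible and $\Gamma^\Delta=V\rtimes G$. It has a section $\Alt(m)$, because the classes of the vertices of $I$ are distinct, and $\dim V<2m-4$. By Lemma~\ref{lem:linear}(a), $G$ is almost simple. Its socle $T$ has a section $\Alt(m)$.

If $T$ were alternating, its degree would be at most $\dim V+2$ by (G1), and $\Gamma^\Delta$ would be too small for Lemma~\ref{lem:order}. So $T$ is classical. Let $H_x$ be the stabiliser in $T$ of the non-zero vector $\bar x$. It is proper since $G$ is irreducible, and its index is at most $|B|$. By (G2), the natural module of $T$ is $\F_2^d$ with $d\geq m-2$.

\medskip
\noindent\emph{Step 2: Points.}
By (G3), $H_x$ fixes a unique point $\iota(x)$. The group $\Aut(T)$ acts on points, and $\iota$ is $\Gamma^*$-equivariant. The image of $\iota$ contains a $T$-orbit, so by (G2)
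\begin{equation}\label{eq:dimension}
2^{d-3}\leq|B|\leq m^32^m,
\end{equation}
and the fibres of $\iota$ have size at most $m^5$.

The vertices of $A\setminus\{o\}$ are all sent to points of the same kind (vectors, hyperplanes or forms). Indeed, two vertices of $I$ are, hence so are the ends of every non-edge in $A\setminus\{o\}$, and $o'$ is isolated.

\medskip
\noindent\emph{Step 3: $T$ is not $\SL_d(2)$.}
Suppose that it is. By duality we may assume that $\iota$ sends $A\setminus\{o\}$ to vectors. Choose $X\subseteq I$ of size $\lceil\sqrt m\rceil$ and let $W$ be the span of $\iota(X)$. The pointwise stabiliser of $\iota(X)$ in $\Gamma^*$ acts linearly, and its image contains $\SL(W')$ for every complement $W'$ of $W$. The group $\Gamma^*_{(X)}$ has index at most $m^{5|X|}<2^{d-|X|-3}$ in this stabiliser. By (G2) its image also contains every $\SL(W')$, so it is transitive on the vectors outside $W$.

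Each subset of $X$ is the neighbourhood in $X$ of at least $2^{m/3}$ vertices $gv$, where $g\in\Gamma^*$ stabilises $I$. All of these are sent to vectors, and at most $m^52^{|X|}$ vertices are sent into $W$. By the transitivity just proved, all $2^{|X|}>m^5$ neighbourhoods in $X$ occur in a single fibre of $\iota$. This is impossible.

\medskip
\noindent\emph{Step 4: The invariant form.}
Thus $\Aut(T)$ acts linearly on $\F_2^d$ and preserves a non-degenerate alternating form $\beta$. Put $\Gamma'=\Gamma_{(\{o,o'\})}$ and $A'=A\setminus\{o,o'\}$. Every partial automorphism of the graph on $A'$ extends to an element of $\Gamma'$. If the values of $\iota$ are quadratic forms, replace $\iota(x)$ by the vector which represents the linear form $\iota(x)+\iota(o')$ with respect to $\beta$. In all cases we now have a $\Gamma'$-equivariant map $\iota\colon B^*\to\F_2^d$ with fibres of size at most $m^5$.

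This map is injective on $A'$. If it identified the ends of an edge, it would identify $p_1$, $p_2$ and $p_3$, and hence the ends of a non-edge. If it identified the ends of a non-edge, it would do so for all non-edges in $A'$ and would be constant on $I\cup\{v\}$. It would then be constant on the orbit of $v$ under the stabiliser of $I$ in $\Gamma'$, which has at least $b>m^5$ vertices.

Let $K^-$ be $K$ without one vertex $y$. The vectors $\iota(x)$, $x\in I\cup K^-$, are linearly independent. Indeed, suppose that some of them sum to zero. A partial automorphism can fix all the vertices involved except one, $x$, and send $x$ to $p_1$ if $x\in I$, or to $y$ if $x\in K^-$. Comparing the two sums contradicts injectivity.

On pairs from $A'$, the form $\beta$ takes one value $\beta_0$ on non-edges and one value $\beta_1$ on edges. If $\beta_0=0$, then $\iota(I)$ spans a totally isotropic subspace, so $d\geq2m$, contrary to~\eqref{eq:dimension}. Thus $\beta_0=1$.

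Suppose that $\beta_1=1$ as well. For every $g\in\Gamma'$ stabilising $I$, the vector $\iota(gv)$ then lies in the affine subspace defined by $\beta(\cdot,\iota(x))=1$ for all $x\in I$. This subspace has $2^{d-m}\leq8m^3$ elements, so $b\leq8m^8$, which is false. Thus $\beta_1=0$.

Let $W$ now be the span of $\iota(I\cup K^-)$, of dimension $m+t-1$. For $x,x'\in K^-$, the vector $\iota(x)+\iota(x')$ is orthogonal to $W$. These vectors span a space of dimension $t-2$, so
\[
d=\dim W+\dim W^\perp\geq m+2t-3.
\]
By~\eqref{eq:dimension}, $|B|\geq2^{m+2t-6}=2^{n+t-13}\geq2^{-13}n2^n$.
\end{proof}

\section{Proofs of the main results}

Theorem~\ref{thm:switch} was proved in Section~\ref{sec:positive}.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The upper bounds are given by the construction in~\cite[Sections~3 and~4]{EHKN}. The lower bound for graphs is Proposition~\ref{prop:lower}.

For two-graphs, take the $(n-1)$-vertex graph $\str A$ of Section~\ref{sec:lower} and add an isolated vertex $\infty$. Let $\str T$ be the two-graph of those triples which span an odd number of edges. Given an EPPA-witness $\str B$ for $\str T$, join $x,y\in B\setminus\{\infty\}$ whenever $\{\infty,x,y\}$ is a hyperedge. The resulting graph contains $\str A$. A partial automorphism of $\str A$ together with $\infty\mapsto\infty$ is a partial automorphism of $\str T$, and any extension of it to $\str B$ preserves this graph. So the graph is an EPPA-witness for $\str A$, and $|B|\geq2^{-14}(n-1)2^{n-1}\geq2^{-16}n2^n$.
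\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reducts}]
The sum of $w_{R'}$ over the $(k-1)$-sets $R'\supseteq R$ equals $(k-|R|)w_R$. So if $k-1\in J$ and $k-i$ is odd for all $i\in J$, then $W_J=W_{\{k-1\}}$. In this case, and for $J=\emptyset$, Theorem~\ref{thm:switch} gives coherent EPPA. For the pure set, extend each partial bijection of a linearly ordered set by the increasing bijection between the complements of its domain and range; this is coherent.

For any other $J$, either Proposition~\ref{prop:negative} applies directly, or $k-1\in J$ and the set $J'$ of Proposition~\ref{prop:root} is non-empty. In the latter case $k-1\notin J'$, so $\K_{k,J'}$ does not have EPPA, and neither does $\K_{k,J}$.
\end{proof}

\section{Remarks}

\begin{remark}
The other two extension theorems of~\cite{EHKN} are also optimal up to a constant factor. A witness for switching automorphisms in the sense of that paper is in particular an EPPA-witness for a graph, so Proposition~\ref{prop:lower} applies to it. An EPPA-witness for an antipodal metric space of diameter $3$ yields an EPPA-witness of half the size for the associated two-graph, by~\cite[Section~5]{EHKN}. So antipodal spaces with $2n$ points need $\Theta(n2^n)$ points in the worst case.
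\end{remark}

\begin{remark}
We have not determined the best constant in Theorem~\ref{thm:size}, and we do not know how to prove the theorem without the classification of finite simple groups. We also leave open the order of growth for \emph{coherent} witnesses of two-graphs, which our results place between $\Omega(n2^n)$ and $2^{2n-1}$.
\end{remark}

\begin{question}
Let $k\geq3$. Are there $n$-vertex members of $\K_{k,\{k-1\}}$ all of whose EPPA-witnesses have $2^{\Omega(n^{k-1})}$ vertices, matching the exponent in Theorem~\ref{thm:switch}?
\end{question}

\begin{thebibliography}{BCHK23}

\bibitem[Bab16]{Bab} L.~Babai, Graph isomorphism in quasipolynomial time, \emph{Proc. 48th ACM STOC} (2016), 684--697. Full version: arXiv:1512.03547.

\bibitem[BCHK23]{BCHK} D.~Bradley-Williams, P.~J.~Cameron, J.~Hubi\v cka and M.~Kone\v cn\'y, EPPA numbers of graphs, arXiv:2311.07995.

\bibitem[BHK26]{BHK} S.~Brenner, J.~Hubi\v cka and M.~Kone\v cn\'y, EPPA for reducts of the random graph, arXiv:2610.39760.

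\bibitem[DM96]{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem[EHKN20]{EHKN} D.~M.~Evans, J.~Hubi\v cka, M.~Kone\v cn\'y and J.~Ne\v set\v ril, EPPA for two-graphs and antipodal metric spaces, \emph{Proc. Amer. Math. Soc.} 148 (2020), 1901--1915.

\bibitem[FT78]{FT} W.~Feit and J.~Tits, Projective representations of minimum degree of group extensions, \emph{Canad. J. Math.} 30 (1978), 1092--1102.

\bibitem[HK25]{HK} J.~Hubi\v cka and M.~Kone\v cn\'y, Twenty years of Ne\v set\v ril's classification programme of Ramsey classes, arXiv:2501.17293.

\bibitem[HL00]{HL} B.~Herwig and D.~Lascar, Extending partial automorphisms and the profinite topology on free groups, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1985--2021.

\bibitem[HO03]{HO} I.~Hodkinson and M.~Otto, Finite conformal hypergraph covers and Gaifman cliques in finite structures, \emph{Bull. Symbolic Logic} 9 (2003), 387--405.

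\bibitem[Hru92]{Hru} E.~Hrushovski, Extending partial isomorphisms of graphs, \emph{Combinatorica} 12 (1992), 411--416.

\bibitem[Kan79]{Kan} W.~M.~Kantor, Permutation representations of the finite classical groups of small degree or rank, \emph{J. Algebra} 60 (1979), 158--168.

\bibitem[KL90]{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[Lie85]{Lie} M.~W.~Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} (3) 50 (1985), 426--446.

\bibitem[SS20]{SS} D.~Siniora and S.~Solecki, Coherent extension of partial automorphisms, free amalgamation and automorphism groups, \emph{J. Symbolic Logic} 85 (2020), 199--223.

\bibitem[Tho96]{Tho} S.~Thomas, Reducts of random hypergraphs, \emph{Ann. Pure Appl. Logic} 80 (1996), 165--193.

\end{thebibliography}

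\end{document}
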